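\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Degeneracy Loci of the Hodge Bundle:\\ Smooth Curves with Prescribed $p$-Rank and $a$-Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In characteristic $p$, the loci of curves with given $p$-rank and $a$-number are degeneracy loci of the Hodge bundle. We prove that, in every characteristic and every genus $g\geq 2$, each pair $(f,a)$ with $1\leq a\leq \frac23\sqrt g$ and $0\leq f\leq g-a$ is the $p$-rank and $a$-number of a smooth curve, moving in a family of exactly the expected dimension. For such a statement the order of magnitude $\sqrt g$ is optimal. The proof rests on a gluing law for locally exact differentials.
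\end{abstract}

\section*{Introduction}

This paper concerns the geometric meaning of Hodge classes. In \cite{Ca}, Cavalieri organizes integrals of these classes over moduli spaces of admissible covers into a TQFT, and determines them from a gluing law and a few generators. One would like to know what such classes count.

In characteristic $p$ there is a natural candidate. The Cartier operator maps the Hodge bundle to its Frobenius twist. Its stable rank on a curve is the \emph{$p$-rank} $f$, and the dimension of its kernel is the \emph{$a$-number}. On the moduli space of abelian varieties, the loci defined by these invariants have classes that are polynomials in the $\lambda_i$ (\cite{vdG}). For example, the locus of $p$-rank at most $f$ has class $(p-1)\cdots(p^{g-f}-1)\lambda_{g-f}$. Cavalieri and Pries use this in \cite{CP} to count non-ordinary covers by means of Hodge integrals.

For deeper strata the interpretation is only virtual. Both invariants are additive on curves of compact type, so the degeneracy loci acquire boundary components of excess dimension. No intersection number tells us directly whether a single smooth curve has the given invariants. Let
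$$M_g^{f,a}\subset M_g$$
be the locus of smooth curves of $p$-rank $f$ and $a$-number $a$, over an algebraically closed field $k$ of characteristic $p$. For $1\leq a\leq g-f$ its expected codimension is $g-f+a(a-1)/2$.

Faber and van der Geer show in \cite{FvdG} that every $p$-rank occurs, in the expected codimension. Much less is known once the $a$-number is prescribed as well; see the survey \cite{Pr2}. Pries treats cases with $g-f\leq 3$ in \cite{Pr1}. Glass and Pries construct hyperelliptic curves of $a$-number $2$ and $3$ in \cite{GP}. Artin--Schreier covers give curves of $p$-rank zero, but their $a$-numbers are tightly constrained by the ramification (\cite{BC}). In the other direction, Re \cite{Re} proves that $a$ cannot be close to $g$ when $g$ is large compared with $p$.

\vspace{0.3cm}
\textbf{Theorem \ref{main}:} \textit{Let $p$ be any prime, $a\geq 1$ and $g\geq 9a^2/4$. For every $0\leq f\leq g-a$, the locus $M_g^{f,a}$ is nonempty and has an irreducible component of codimension exactly}
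$$g-f+\frac{a(a-1)}{2}.$$
\textit{If $p\geq 2a-1$, the same holds for all $g\geq\max(2,a(a+1)/2)$.}
\vspace{0.3cm}

The bound does not depend on $p$. It has the right order of magnitude, since for $f=0$ the expected dimension is negative when $g<a(a-1)/4$. We are not aware of an earlier result that gives, for a fixed $a\geq 3$ and every $p$, curves of $p$-rank zero and $a$-number $a$ in all large genera.

For $p$ odd and $d\geq g+1$, the Hurwitz space of simply branched degree $d$ covers of $\PP$ maps onto $M_g$ (\cite{Fu}). This map is smooth, because the pull-back of $T_{\PP}$ is nonspecial. Hence Theorem \ref{main} also holds on these Hurwitz spaces.

The main step is to construct curves of $p$-rank zero on which the kernel of the Cartier operator has a zero of high order. They play the role of the caps in \cite{Ca}.

\vspace{0.3cm}
\textbf{Theorem \ref{tails}:} \textit{Let $n\geq1$ be prime to $p$ and let $g\geq n$. There is a smooth curve of genus $g$, $p$-rank $0$ and $a$-number $1$ whose locally exact regular differential has a zero of multiplicity exactly $n-1$ at a marked point. It can be chosen so that the locus of such pointed curves has the expected dimension there.}
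\vspace{0.3cm}

Several ideas come from elsewhere. The bundle of locally exact differentials and its self-duality are due to Raynaud \cite{Ra}. Writing a space of sections as an intersection of two isotropic subspaces is Mumford's device \cite{Mu}. The gluing of Laurent series is the sewing of conformal field theory \cite{TUY}. Smoothing by a dimension count follows Eisenbud and Harris \cite{EH}. The closest analogues of Theorem \ref{main} are the results of Farkas \cite{Fa} and Benzo \cite{Be} on theta characteristics with many sections. What has to be added is a rescaling of the gluing equations that removes the excess boundary components, and a choice of degenerations on which $p$-rank zero can be imposed at the same time.

We do not settle the whole enumerative problem. The finer Ekedahl--Oort strata and the Hurwitz spaces of small degree are not treated, and we do not claim that the constant $9/4$ is sharp.

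Section \ref{exact} collects what we need about exact differentials. Section \ref{glue} proves the gluing law and two smoothing criteria. Theorem \ref{tails} is proved in section \ref{gen} and Theorem \ref{main} in section \ref{assemble}.

\section{Exact Differentials}\label{exact}

We call a differential on a smooth curve \textbf{exact} if the Cartier operator kills it. Equivalently, it is of the form $dF$ on every affine open set where it is regular. The exact regular differentials on a projective curve $C$ form a space $K(C)$, of dimension $a(C)$. The $p$-rank is at most $g-a(C)$, and equals $g$ if $a(C)=0$. The $p$-rank of a curve of compact type is the sum of the $p$-ranks of its components.

\begin{fact}[purity; \cite{Oo}, \cite{Zi}]\label{purity}
Suppose that all fibers of an abelian scheme over an integral noetherian $k$-scheme have $p$-rank at most $f$. Then the locus of $p$-rank at most $f-1$ is closed, and each of its components has codimension at most one.
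\end{fact}

Let $\cA$ be the set of positive integers prime to $p$, and put
$$c(n):=\#\{m\in\cA : m\leq n\}.$$
In a formal coordinate $x$, an exact differential has a unique expansion
\begin{equation}\label{exp}
\omega=d\Big(\sum_{m\in\cA}\alpha_mx^{-m}+\sum_{m\in\cA}\beta_mx^m\Big).
\end{equation}
If $\omega\neq0$ is regular at $x=0$, its \textbf{order} there is the least $n$ with $\beta_n\neq 0$. Thus order $n$ means a zero of multiplicity $n-1$.

\subsection{The Symmetric Matrix of a Pointed Curve}

Let $(R,\mathfrak m)$ be a complete noetherian local $k$-algebra with residue field $k$. Let $C$ be a smooth projective curve over $R$, with disjoint sections $P_1,\dots,P_r$ ($r\geq 1$) and a formal coordinate along each. Let $W(C)$ be the inverse limit over $N$ of the modules of exact differentials on $C\setminus\bigcup P_i$ over $R/\mathfrak m^N$.

An element of $W(C)$ has an expansion (\ref{exp}) at each $P_i$, with $\alpha_{i,m}\to0$ as $m\to\infty$. The residue theorem, applied to $F\,dF'$, gives for any two elements
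\begin{equation}\label{res}
\sum_{i,m}m\,(\alpha_{i,m}\beta'_{i,m}-\beta_{i,m}\alpha'_{i,m})=0 .
\end{equation}

Choose a finite set $I$ of indices $(i,m)$ such that the $\beta_{i,m}$ with $(i,m)\in I$ are coordinates on the space $K$ of the closed fiber. Define the inputs and outputs of a differential as follows:
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
 & input & output\\
\hline\hline
$(i,m)\notin I$ & $\alpha_{i,m}$ & $m\beta_{i,m}$\\
\hline
$(i,m)\in I$ & $\beta_{i,m}$ & $-m\alpha_{i,m}$\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{matrix}
Every sequence in $R$ tending to zero is the input of a unique element of $W(C)$. The output is obtained from the input by a symmetric matrix $\Gamma$ with entries in $R$, whose formation commutes with base change.
\end{lemma}

\textsc{Proof:} The exact differentials form a vector bundle of rank $p-1$ and Euler characteristic zero on the Frobenius twist of $C$. So, for $N$ a large multiple of $p$, those with poles of order at most $N$ along the $P_i$ form a free module of rank $r(N-N/p)$, compatibly with base change. This rank is the number of indices with $m<N$. It is therefore enough to show that a differential on the closed fiber with zero input vanishes.

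Its polar coefficients are supported on $I$. Pairing it with $K$ by (\ref{res}) shows that they vanish. So it lies in $K$, and it is zero by the choice of $I$.

Finally, (\ref{res}) reads $\mathrm{in}\cdot\mathrm{out}'=\mathrm{out}\cdot\mathrm{in}'$, which is the symmetry of $\Gamma$. \qed

\vspace{0.2cm}
At every point of $\Spec R$, the space $K$ is the kernel of the symmetric block $\Gamma_{I\times I}$. So, near a curve of $a$-number $a$, the locus of $a$-number $a$ is defined by $a(a+1)/2$ equations. With Fact \ref{purity}, this shows that no component of $M_g^{f,a}$ has more than the expected codimension.

\subsection{Tails}

For $n\in\cA$, let $T_{g,n}\subset M_{g,1}$ be the locus of smooth pointed curves $(C,P)$ of $p$-rank $0$ and $a$-number $1$ whose exact regular differential has order $n$ at $P$.

For the universal deformation of such a curve take $I=\{n\}$. The condition that there be a nonzero exact regular differential of order at least $n$ is
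\begin{equation}\label{tail}
\Gamma_{mn}=0\qquad(m\in\cA,\ m\leq n).
\end{equation}
These are $c(n)$ equations, and they force the $p$-rank to be at most $g-1$. By Fact \ref{purity}, every component of $T_{g,n}$ has dimension at least $2g-1-c(n)$.

\begin{defi}
An \textbf{$n$-tail} of genus $g$ is a $k$-point of $T_{g,n}$ at which $T_{g,n}$ has dimension exactly $2g-1-c(n)$.
\end{defi}

For example, a supersingular elliptic curve is a $1$-tail of genus $1$.

\section{The Gluing Law}\label{glue}

Throughout this section we fix:
\begin{itemize}
\item a curve $D$, which is either $\PP$ or a supersingular elliptic curve;
\item distinct points $y_1,\dots,y_r,Q$ of $D$, with $r\geq2$, and a formal coordinate $w_i$ at each $y_i$, taken to be fractional linear if $D=\PP$;
\item an $n_i$-tail $(C_i,P_i)$ of genus $g_i$, for $i=1,\dots,r$.
\end{itemize}
Attaching $P_i$ to $y_i$ gives a stable pointed curve $(X_0,Q)$ of compact type and $p$-rank zero. Its genus is $g=g(D)+\sum g_i$. Put $e:=\sum c(n_i)$.

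\subsection{Limit Differentials}

A \textbf{gluing datum} $(\pi,\tau)$ consists of scalars $\tau_1,\dots,\tau_r$ and monic polar parts
$$\pi_i=w_i^{-n_i}+\sum_{m\in\cA,\ m<n_i}u_{i,m}w_i^{-m}.$$
Gluing data form an affine space $\mathbb A^e$.

\begin{defi}
A \textbf{limit differential} for $(\pi,\tau)$ is an exact differential $\omega$ on $D$, regular away from the $y_i$, such that for some scalars $\xi_i$ and every $i$:
\begin{equation}\label{limit}
\omega-\xi_i\,d\pi_i\ \text{ is regular at } y_i,\qquad \Res_{y_i}(\pi_i\,\omega)+\tau_i\xi_i=0 .
\end{equation}
We denote the space of limit differentials by $\Lambda$. For $J\subset\{1,\dots,r\}$, the space $\Lambda_J$ is defined in the same way, using only the points $y_j$ with $j\in J$.
\end{defi}

If $D=\PP$, each $\pi_i$ is a rational function and $\omega=\sum\xi_i\,d\pi_i$. Then $\Lambda$ is the kernel of the symmetric $r\times r$ matrix
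\begin{equation}\label{S0}
S^0_{ii}=\tau_i,\qquad S^0_{ij}=\Res_{y_i}(\pi_i\,d\pi_j)\quad(i\neq j),
\end{equation}
and $\Lambda_J$ is the kernel of its principal submatrix on $J$.

\subsection{Rescaling the Deformation Space}

Let $\cO_0$ be the completed tensor product of the universal deformation rings, over $k$, of the $(C_i,P_i)$ and of $(D,y_1,\dots,y_r,Q)$. Extend the $w_i$ over $\cO_0$, and choose formal coordinates $x_i$ along the $P_i$. Gluing by $x_iw_i=q_i$ gives the universal deformation $X$ of $(X_0,Q)$, over
$$\cO=\cO_0[[q_1,\dots,q_r]],\qquad \dim\cO=3g-2 .$$

Let $\Gamma^i$ be the matrix of the $i$-th tail, with $I=\{n_i\}$. Adjoin to $\cO$ the $e$ variables $u_{i,m},\tau_i$, subject to the $e$ relations
\begin{equation}\label{rescale}
\Gamma^i_{mn_i}=m\,q_i^{\,n_i-m}u_{i,m}\quad(m<n_i),\qquad \Gamma^i_{n_in_i}=q_i^{\,2n_i}\tau_i .
\end{equation}
A gluing datum determines a maximal ideal of this ring, lying over that of $\cO$. Let $R$ be the completion there. It has two properties:
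\begin{itemize}
\item every component of $\Spec R$ has dimension at least $3g-2$;
\item the open set $q_1\cdots q_r\neq0$ of $\Spec R$ is flat over $M_{g,1}$. Indeed, once the $q_i$ are inverted, the relations (\ref{rescale}) just eliminate the new variables.
\end{itemize}

\begin{lemma}\label{sew}
There is a finite square matrix $S$ over $R$ with the following properties.
\begin{enumerate}
\item At a point of $\Spec R$ where all $q_i\neq 0$, we have $\ker S\cong K(X)$.
\item Over the closed point of $\Spec\cO$, the system $S$ is equivalent to the conditions (\ref{limit}) defining $\Lambda$.
\item In both cases the coefficients $\beta_m$ at $Q$ are given by the same linear forms, defined over $R$.
\item If $D=\PP$, we may take $S$ to be symmetric of size $r$, reducing to (\ref{S0}).
\end{enumerate}
Likewise there is a matrix $S_J$ for the curve $X_J$ obtained by gluing in only the tails indexed by $J$. In case 4, it is the principal submatrix of $S$ on $J$ wherever $q_i=0$ for all $i\notin J$.
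\end{lemma}

\textsc{Proof:} Let $R'$ be the quotient of $R$ by a prime containing no $q_i$. A section of the dualizing sheaf of $X$ over $R'$ is a collection of differentials on the punctured components, defined modulo every power of the maximal ideal, that match at the nodes. It is exact on the generic fiber if and only if all members of the collection are exact, because the smooth locus of $X$ over $R'$ is integral.

Fix a node and drop the index $i$. Write $\alpha_m,\beta_m$ for the coefficients (\ref{exp}) on the tail, and $A_m,B_m$ for the corresponding coefficients on $D$. Since $xw=q$, the matching conditions are
$$\alpha_m=q^mB_m,\qquad A_m=q^m\beta_m .$$
By Lemma \ref{matrix}, the coefficients on the tail satisfy exactly the relations
$$m\beta_m=\sum_{l\neq n}\Gamma_{ml}\alpha_l+\Gamma_{mn}\beta_n\quad(m\neq n),\qquad
-n\alpha_n=\sum_{l\neq n}\Gamma_{nl}\alpha_l+\Gamma_{nn}\beta_n .$$
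Put $\xi=A_n$ and $b_l=lB_l$. For $m,l\neq n$ define
$$\Theta_{ml}=\frac{q^{m+l}\,\Gamma_{ml}}{ml},\qquad
\theta_m=\begin{cases}u_m& m<n,\\ q^{m-n}\Gamma_{mn}/m& m>n,\end{cases}$$
and set $\theta_n=1$ and $\Theta_{ml}=0$ if $m=n$ or $l=n$. Substitute (\ref{rescale}), multiply the first relation by $q^m/m$, and divide the second by $q^n$. We obtain
\begin{equation}\label{system}
A_m=\sum_l\Theta_{ml}b_l+\theta_m\xi\quad(m\in\cA),\qquad \sum_l\theta_lb_l+\tau\xi=0 .
\end{equation}

Taken at all nodes, (\ref{system}) is a linear system for an element of $W(D)$ and scalars $\xi_i$. Its coefficients lie in $R$, and all its sums converge. We have shown that an exact regular differential on $X$ over $R'$ gives a solution.

Conversely, multiply a solution over $R'$ by $\prod q_i^{n_i}$. On each tail, the inputs $\alpha_l=q^lB_l$ and $\beta_n=\xi/q^n$ then define a differential, and (\ref{system}) says that it matches the one on $D$. So the solutions give $K(X)$ after tensoring with the fraction field of $R'$.

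Now parametrize $W(D)$ by its inputs. For all large $m$, the input with index $(i,m)$ is $A_{i,m}$, and the right hand side of its equation is divisible by $q_i^{m-n_i}$. These equations can be solved uniquely over $R$, by successive approximation, in terms of the finitely many remaining unknowns. The remaining equations form a square matrix $S$. This proves 1. Setting $q=0$ in (\ref{system}) gives (\ref{limit}), which proves 2. The differential on $D$ depends $R$-linearly on the remaining unknowns, which proves 3.

If $D=\PP$, take $I=\emptyset$, so that $b=GA$ with $G$ symmetric. Let $U$ be the matrix whose $i$-th column is the vector $\theta$ of the $i$-th node, and let $\Theta$ be block diagonal. The system is $A=\Theta GA+U\xi$ and $U^TGA+\mathrm{diag}(\tau)\xi=0$. Hence
$$S=U^TG(1-\Theta G)^{-1}U+\mathrm{diag}(\tau).$$
This matrix is symmetric. The last assertion follows because the $i$-th block of $\Theta$ vanishes when $q_i=0$. \qed

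\subsection{Two Smoothing Criteria}

\begin{prop}\label{one}
Let $r=2$ and $n\in\cA$. Suppose that a gluing datum satisfies:
\begin{enumerate}
\item $\Lambda_{\{1\}}=\Lambda_{\{2\}}=0$;
\item $\Lambda$ contains a differential of order exactly $n$ at $Q$;
\item near this datum, the data admitting a nonzero limit differential of order at least $n$ at $Q$ form a set of dimension at most $e-c(n)$.
\end{enumerate}
Then there is an $n$-tail of genus $g$.
\end{prop}

\begin{prop}\label{many}
Let $D=\PP$ and $r=a$. Suppose that the locus $S^0=0$ in $\mathbb A^e$ has codimension $a(a+1)/2$ at one of its points. Then $M_g^{0,a}$ has a component of codimension $g+a(a-1)/2$.
\end{prop}

\textsc{Proof:} We prove both statements together, with $R$ formed at the given datum. In Proposition \ref{one} put $a=1$ and $\sigma=c(n)$. In Proposition \ref{many} put $\sigma=a(a+1)/2$.

\begin{description}
\item[The degeneracy locus.]
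In Proposition \ref{one}, a limit differential with $\xi_2=0$ lies in $\Lambda_{\{1\}}$, so $\dim\Lambda=1$. Hence the kernel of $S$ is a line bundle on the locus $\det S=0$. Let $Z$ be the closed subset of this locus where the kernel has $\beta_m=0$ at $Q$ for all $m<n$. The coefficient $\beta_n$ is a unit there.

In Proposition \ref{many}, let $Z$ be the locus $S=0$.

In both cases $Z\subset\Spec R$ is defined by $\sigma$ equations. At its points with all $q_i\neq0$, the curve $X$ is smooth and has $a$-number exactly $a$.

\item[A lower bound.]
We claim that the $p$-rank is at most $g-a$ everywhere on $Z$. At a given point let $J=\{j: q_j\neq0\}$. The curve consists of $X_J$ and the tails with $i\notin J$. Each of those tails is non-ordinary by (\ref{rescale}). This suffices when $a=1$. In Proposition \ref{many} we also have $S_J=0$, so $a(X_J)=|J|$, and the claim follows.

Let $V\subset Z$ be the locus of $p$-rank zero. It contains the closed point. Since $R$ is catenary, Fact \ref{purity} shows that every component of $V$ has dimension at least
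\begin{equation}\label{lower}
(3g-2)-\sigma-(g-a)=2g-2-\sigma+a .
\end{equation}

\item[An upper bound.]
Let $V_0=V\cap\{q_1=\dots=q_r=0\}$. On $V_0$ the relations (\ref{rescale}) become (\ref{tail}), so the $i$-th tail lies in $T_{g_i,n_i}$. The pointed curve $D$ stays of $p$-rank zero, and so has $2g(D)+r-2$ moduli. By hypothesis and Lemma \ref{sew}, the fiber of $V_0$ over the closed point of $\Spec\cO_0$ has dimension at most $e-\sigma$. Therefore
\begin{align}
\dim V_0&\leq\sum_i\big(2g_i-1-c(n_i)\big)+\big(2g(D)+r-2\big)+(e-\sigma)\nonumber\\
&=2g-2-\sigma. \label{upper}
\end{align}

\item[Leaving the boundary.]
In Proposition \ref{one}, the matrices $S_{\{1\}}$ and $S_{\{2\}}$ are invertible. Where exactly one $q_j$ is nonzero, the component $X_{\{j\}}$ is therefore ordinary of positive genus, and the point is not in $V$. So
$$V\cap\{q_1=0\}=V\cap\{q_2=0\}=V_0 .$$
In Proposition \ref{many}, $V_0$ is cut out of $V$ by the $a$ functions $q_i$. By (\ref{lower}) and (\ref{upper}), they are part of a system of parameters on each component of $V$.

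In both cases, each component of $V$ has dimension exactly $2g-2-\sigma+a$, and no $q_i$ vanishes at its generic point.
\end{description}

Such a generic point has height at least $\sigma+g-a$ in $R$. On the open set $q_1\cdots q_r\neq0$, the set $V$ is the preimage of $T_{g,n}$ in the first case, and of $M_g^{0,a}$ in the second. By flatness, that locus has a component of codimension at least $\sigma+g-a$. Section \ref{exact} gives the opposite inequality. In the first case, a general $k$-point of this component is an $n$-tail. \qed

\section{Constructing the Tails}\label{gen}

\begin{theorem}\label{tails}
For every $n\in\cA$ and every $g\geq n$ there is an $n$-tail of genus $g$.
\end{theorem}

We apply Proposition \ref{one} to an $n_1$-tail $C_1$ and a supersingular elliptic curve $C_2$. Thus $n_2=1$ and $e=c(n_1)+1$.

Let $\mathcal V$ be the space of exact differentials on $D$ that have poles of order at most $n_1+1$ at $y_1$ and at most $2$ at $y_2$, no other poles, and order at least $n$ at $Q$. An element $\omega\in\mathcal V$ with both poles of maximal order is a limit differential for a unique gluing datum: its principal parts determine $\pi_i$ and $\xi_i\neq0$, and then (\ref{limit}) determines $\tau_i$.

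The condition $\Lambda_{\{1\}}=\Lambda_{\{2\}}=0$ is open, and it forces $\xi_1\xi_2\neq0$ for every nonzero limit differential. Where it holds, the set in hypothesis 3 has dimension at most $\dim\mathcal V-1$. So Proposition \ref{one} applies once we have checked:
\begin{itemize}
\item[(a)] $\dim\mathcal V\leq e-c(n)+1$;
\item[(b)] some $\omega\in\mathcal V$ has both poles of maximal order, and order exactly $n$ at $Q$;
\item[(c)] $\Lambda_{\{1\}}=\Lambda_{\{2\}}=0$ for the datum of $\omega$.
\end{itemize}

\subsection{Two Rational Steps}

Take $D=\PP$ with coordinate $z$, and
$$y_1=\infty,\quad w_1=1/z,\qquad y_2=1,\quad w_2=z-1,\qquad Q=0.$$
Then $\pi_1$ is a polynomial, $\pi_2=1/(z-1)$, and $S^0_{12}=\pi_1'(1)$. Since $S^0$ is singular, $\tau_1\tau_2=\pi_1'(1)^2$. So (c) holds as soon as $\pi_1'(1)\neq0$.

\begin{description}
\item[Raising the genus.]
Let $n_1=n=1$. Then $\dim\mathcal V=2$, which is (a). For $\lambda\neq0,1$, the differential $\omega=d\big(z+\lambda/(z-1)\big)$ satisfies (b), and $\pi_1'(1)=1$. Hence a $1$-tail of genus $g_1$ produces a $1$-tail of genus $g_1+1$.

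\item[Raising the order by one.]
Suppose that $n=n_1+1$ is prime to $p$. Since $n_1$ is also prime to $p$, the prime $p$ is odd. An element of $\mathcal V$ has the form $d\big(F(z)+\lambda/(z-1)\big)$ with $\deg F\leq n_1$, and the vanishing at $Q$ determines $dF$ from $\lambda$. So $\mathcal V$ is spanned by
$$\omega=d\left(\frac{z^n}{z-1}\right)=d\left(z^{n-1}+\dots+z+\frac1{z-1}\right).$$
This gives (a) and (b). Moreover $\pi_1'(1)=n(n-1)/2\neq0$. Hence an $n_1$-tail of genus $g_1$ produces an $(n_1+1)$-tail of genus $g_1+1$.
\end{description}

\subsection{Crossing a Multiple of $p$}

Now suppose that $N=n_1+1$ is divisible by $p$, and put $n=N+1$. Then $c(n)=e$. Let $D$ be a supersingular elliptic curve. Its invariant differential $\eta$ is exact. Choose $y_1$ and $Q$ so that the divisor $N(Q-y_1)$ is not principal.

The exact differentials with the allowed poles form a space of dimension $e$, by Lemma \ref{matrix} with $I=\{(2,1)\}$. The space $\mathcal V$ is cut out of it by $e-1$ linear conditions, so $\mathcal V\neq0$.

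An element of $\mathcal V$ without a double pole at $y_2$ is regular there, since exact differentials have no residues. If it were nonzero, its divisor would be $N(Q-y_1)$, which is impossible. So $\mathcal V$ is spanned by one differential $\omega$, with a double pole at $y_2$. This proves (a).

Write
$$\mathrm{div}(\omega)=N(Q-y_1)+E-2y_2,$$
with $E$ effective of degree $2$ and not containing $y_2$. For any translation $t$ of $D$, there is a rational function $\varphi$ with
$$\mathrm{div}(\varphi)=\frac Np\big((Q-y_1)-t^*(Q-y_1)\big).$$
The differential $\varphi^p\,t^*\omega$ is exact, and its divisor is $N(Q-y_1)+t^*(E-2y_2)$. After moving $y_2$ in this way, we may assume that $E$ and $y_2$ avoid $Q$ and $y_1$. This proves (b).

Put $\rho_i=\Res_{y_i}(\pi_i\eta)$. Since $\eta$ has no zeros, $\rho_2\neq0$. Relation (\ref{res}) for $\omega$ and $\eta$ gives $\xi_1\rho_1+\xi_2\rho_2=0$, so also $\rho_1\neq0$.

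Let $\omega'\in\Lambda_{\{i\}}$ have principal part $\xi'\,d\pi_i$. Pairing it with $\eta$ gives $\xi'\rho_i=0$. Hence $\omega'=\kappa\eta$ for a scalar $\kappa$, and (\ref{limit}) gives $\kappa\rho_i=0$. So $\omega'=0$, which proves (c).

Therefore an $(N-1)$-tail of genus $g_1$ produces an $(N+1)$-tail of genus $g_1+2$.

\subsection{Proof of Theorem \ref{tails}}

Start with a supersingular elliptic curve, and raise the genus to obtain a $1$-tail of genus $g-n+1$. Then pass from each element of $\cA$ to the next, until the order is $n$. Each of these steps increases the genus by the same amount as the order, so the final genus is $g$. \qed

\section{Curves with Prescribed $p$-Rank and $a$-Number}\label{assemble}

\begin{theorem}\label{main}
Let $a\geq1$ and $g\geq2$. Assume that $g\geq 9a^2/4$, or that $p\geq 2a-1$ and $g\geq a(a+1)/2$. Then, for every $0\leq f\leq g-a$, the locus $M_g^{f,a}$ has an irreducible component of codimension $g-f+a(a-1)/2$.
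\end{theorem}

\subsection{Choosing the Tails}

Let $\nu_1<\nu_2<\cdots$ be the elements of $\cA$. For $j<a$, Lemma \ref{binom} in the appendix provides $n_j\in\cA$ with
\begin{equation}\label{choice}
n_j\geq\nu_j,\qquad \binom{-n_j}{\nu_j}\not\equiv0\pmod p .
\end{equation}
Put $n_a=\nu_a$.

If $p=2$, then $\nu_j=2j-1$ and $n_j\leq4j-3$. If $p$ is odd, then $\nu_j\leq(3j-1)/2$ and $n_j\leq 3\nu_j-2$. In both cases $n_j\leq(9j-7)/2$, so
$$\sum_{j=1}^a n_j\leq\frac{9a^2-5a}{4}.$$
If $p\geq2a-1$, then $n_j=j$ for all $j$.

Under either hypothesis we can thus write $g=\sum g_j$ with $g_j\geq n_j$. Theorem \ref{tails} provides an $n_j$-tail of genus $g_j$ for each $j$.

\subsection{The Case of $p$-Rank Zero}

For $a=1$, a $1$-tail of genus $g$ lies over a component of $M_g^{0,1}$ of codimension $g$. So let $a\geq2$. We verify the hypothesis of Proposition \ref{many}.

Take $D=\PP$, with $y_j\in k$ and $w_j=z-y_j$. Let $\partial^{(m)}F(y)$ denote the coefficient of $w^m$ in $F(y+w)$. For $i<j$, formula (\ref{S0}) reads
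\begin{equation}\label{orth}
S^0_{ji}=n_j\,\partial^{(n_j)}\pi_i(y_j)+\sum_{m\in\cA,\ m<n_j}m\,u_{j,m}\,\partial^{(m)}\pi_i(y_j).
\end{equation}
We choose $y_j$ and $\pi_j$ successively, so that these entries vanish and so that, for $j<a$, the rational function
$$\Delta_j(y):=\det\big(\partial^{(\nu_l)}\pi_i(y)\big)_{1\leq i,l\leq j}$$
is nonzero. We start from $\Delta_0=1$.

Given the first $j-1$ choices, pick a new point $y_j$ with $\Delta_{j-1}(y_j)\neq0$. Since $n_j>\nu_{j-1}$, the coefficients $u_{j,\nu_1},\dots,u_{j,\nu_{j-1}}$ are at our disposal. By (\ref{orth}), the equations $S^0_{ji}=0$ for $i<j$ form an invertible linear system in them. Solve it, and set the other $u_{j,m}$ equal to zero. This defines $\pi_j$.

Suppose $j<a$, and expand $\Delta_j$ along the row of $\pi_j$. The other rows are regular at $y_j$. Only the last entry of that row can have a pole of order $n_j+\nu_j$ there. So the coefficient of $(y-y_j)^{-n_j-\nu_j}$ in $\Delta_j$ is
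$$\binom{-n_j}{\nu_j}\,\Delta_{j-1}(y_j),$$
which is nonzero by (\ref{choice}). This completes the induction.

Take all $\tau_j=0$, and let $Q$ be any further point. Then $S^0=0$. The equations $S^0_{ji}=0$ with $i<j$ involve only $\pi_1,\dots,\pi_j$. So the Jacobian matrix of the entries $S^0_{ji}$, $i\leq j$, with respect to the $\tau_j$ and the $u_{j,\nu_l}$ with $l<j$, is block triangular with invertible diagonal blocks. The locus $S^0=0$ is therefore smooth of codimension $a(a+1)/2$ at our datum.

Proposition \ref{many} now gives a component of $M_g^{0,a}$ of codimension $g+a(a-1)/2$. Let $Y$ be its closure in $M_g$.

\subsection{The Other $p$-Ranks}

Let $Z_{g-a}$ be a component, containing $Y$, of the locus of $a$-number at least $a$. By section \ref{exact}, its codimension is at most $a(a+1)/2$. For $f<g-a$, choose inductively a component $Z_f\supset Y$ of the locus of $p$-rank at most $f$ in $Z_{f+1}$. Then $Z_0=Y$.

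By Fact \ref{purity}, each step increases the codimension by at most one. On the other hand,
$$\mathrm{codim}\,Y=\frac{a(a+1)}2+(g-a).$$
So all these bounds are attained, and $Z_f$ has codimension $g-f+a(a-1)/2$.

The generic $a$-number on $Z_f$ is $a$, because $Z_f\supset Y$. The generic $p$-rank is $f$, because $Z_{f-1}\neq Z_f$ when $f>0$. Finally, suppose that $Z_f$ were strictly contained in the closure of a component of $M_g^{f,a}$. Applying Fact \ref{purity} $f$ times would give an irreducible locus of $p$-rank zero and generic $a$-number $a$ strictly containing $Y$, which is impossible. So $Z_f$ is the closure of a component of $M_g^{f,a}$. This proves Theorem \ref{main}. \qed

\appendix
\section{Binomial Coefficients Modulo $p$}

\begin{lemma}\label{binom}
For each $\nu\in\cA$ there is an $n\in\cA$ with
$$\nu\leq n\leq3\nu-2,\qquad \binom{-n}{\nu}\not\equiv0\pmod p .$$
One can take $n=\nu$ if $2\nu\leq p$, and $n\leq2\nu-1$ if $p=2$.
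\end{lemma}

\textsc{Proof:} We have $\binom{-n}{\nu}=\pm\binom{n-1+\nu}{\nu}$. By Kummer's theorem, this is prime to $p$ exactly when adding $n-1$ and $\nu$ in base $p$ produces no carry.

If $2\nu\leq p$, take $n=\nu$. If $p/2<\nu<p$, take $n=p+1$; here $\nu\geq2$, so $n\leq2\nu\leq3\nu-2$.

If $\nu>p$, let $dp^s$ be the leading term of its expansion in base $p$. Then $s\geq1$ and $dp^s\leq\nu-1$. If $2d+1<p$, take $n=1+(d+1)p^s$, which is at most $2\nu-1$. Otherwise $p\leq3d$, and we take $n=1+p^{s+1}\leq3\nu-2$. For $p=2$ this last value is at most $2\nu-1$. \qed

\end{document}
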